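\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcG}{\mathcal{G}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\skp}{SKP}
\DeclareMathOperator{\skf}{SKF}

\begin{document}

\title{A short proof of the bijections between skeletal paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backman, Charbonneau, Loehr, Mullins, O'Connor, and Warrington defined
$k$-skeletal paths and proved that the families obtained for different $k$
are in canonical bijection. We give a short proof that covers all of their
real parameters. When the area vector of a path is extended to a two-sided
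sequence, the three defining conditions become one: the last block of $k+1$
consecutive positive terms ends where the path ends. The theorem follows by
cutting the sequence after that block. The same observation gives the
bijections for skeletal parking functions, the counting formulas, and the
chip-firing description of these objects.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{$k$-skeletal paths} of Backman, Charbonneau, Loehr, Mullins,
O'Connor, and Warrington~\cite{skel} interpolate between the recurrent and
the superstable chip configurations on a complete graph. The main theorem
of~\cite{skel} puts the families for different $k$ in bijection with one
another. We show that this theorem follows from one short lemma.

The idea is easiest to see in the Catalan case. For $0\leq k<n$, a lattice
path from $(0,0)$ to $(n,n)$ is $k$-skeletal when:
\begin{itemize}
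\item[(K1)] none of its top $k+1$ north steps starts to the right of $x=y$;
\item[(K2)] among any $k+1$ successive north steps, at least one starts on
or to the right of $x=y$.
\end{itemize}
Repeat the path forever in both directions, with one extra east step
between neighboring copies. The infinite path drifts across the diagonal,
so there is a last place where $k+1$ successive north steps all start
weakly left of $x=y$. Conditions~(K1) and~(K2) say exactly that this place
is the top of the original copy. To pass from $k$ to $k'$, we keep the
infinite path and move the cut.

Section~\ref{sec:paths} carries out this argument for the general paths
of~\cite{skel}, whose coordinates lie in any additive subgroup of $\R$.
The whole proof of the main result, Theorem~\ref{thm:paths}, is contained in
Sections~\ref{subsec:area} and~\ref{subsec:block}. The remaining sections
are applications. Section~\ref{sec:fns} treats $k$-skeletal functions, where
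the bijection turns out to be a rotation of a circle, and
Section~\ref{sec:chip} recovers the description by chip firing.
No proof below relies on an outside result.

\subsection{Relation to Earlier Work}

Area vectors, the cycling operator $C$, the bijections themselves, and their
description by least area (Remark~\ref{rem:same}) are all due to~\cite{skel},
which we cite by the numbering of its arXiv version. The proof there works
inside a set $S$ of area vectors that is not closed under $C$. It shows
that the equivalence classes in $S$ are finite, builds a Dyck representative
of each class, determines which powers of $C$ return to $S$, and passes
through three reformulations of the skeletal conditions. This takes four
lemmas and three propositions~\cite[Secs.~2.4--2.5]{skel}. Our contribution is
Lemma~\ref{lem:block}, which makes these steps unnecessary. We maximize over
all integer shifts, and the maximizer lies in $S$ automatically.

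Other arguments are known for integer parameters. In that case the theorem
can be deduced from the uniqueness of critical configurations, due to
Backman~\cite{backman} and to Caracciolo, Paoletti, and
Sportiello~\cite{cps}, once paths have been translated into chip
configurations. For base $c=1$ there is also a recursive
bijection~\cite[Sec.~6]{skel}. More recently, Backman, Loehr, and
Warrington~\cite[Thm.~8]{blw} proved an analogue for rational-slope lattice
paths, again starting from the Dyck representative of each class. In their
definition, Condition~(K2) is replaced by a maximality condition on cyclic
shifts, and real parameters are not covered by that theorem.

Extending a sequence periodically and cutting it at a last passage is a
standard way to prove the cycle lemma of Dvoretzky and Motzkin~\cite{dm};
see~\cite[\S7.5]{gkp}. We borrow that device, applying it in effect to a moving
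minimum (Remark~\ref{rem:min}). Aval, D'Adderio, Dukes, and
Le~Borgne~\cite{addl} used periodic bi-infinite paths to relate recurrent
and parking configurations on complete bipartite graphs. Our two counts are
variants of the usual cycle-lemma count and of Pollak's circular
argument~\cite{riordan}.

\section{Skeletal Paths}
\label{sec:paths}

\subsection{Definitions and Main Result}

Fix a positive integer $n$, an additive subgroup $\mcG$ of $\R$, and
$c,m\in\mcG$ with $c>0$ and $m\geq 0$. Put $N=mn+c$. The letters $k$ and $k'$
always denote elements of $\{0,1,\ldots,n-1\}$. A \emph{path} is a list
$x_0\leq x_1\leq\cdots\leq x_{n-1}$ of elements of $\mcG$, pictured with a
north step starting at each point $(x_i,i)$. Following~\cite{skel}, the path
is \emph{$k$-skeletal} if:
\begin{itemize}
\item[(P0)] $x_0\geq 0$;
\item[(P1)] $x_i<mi+c$ for $n-k-1\leq i\leq n-1$;
\item[(P2)] no $k+1$ consecutive indices $i$ all satisfy $x_i<mi$.
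\end{itemize}
Write $\skp_k$ for the set of these paths. The Catalan case is $\mcG=\Z$ and
$c=m=1$.

\begin{theorem}[{\cite[Thm.~4]{skel}}]\label{thm:paths}
The sets $\skp_0,\skp_1,\ldots,\skp_{n-1}$ are in canonical bijection with
one another.
\end{theorem}

We prove this by identifying every $\skp_k$ with the set of orbits of a
single action of $\Z$. Section~\ref{subsec:area} defines the action, and
Section~\ref{subsec:block} finds the $k$-skeletal member of each orbit.

\subsection{Extended Area Vectors}
\label{subsec:area}

The \emph{area vector} of a path is $g=(g_0,\ldots,g_{n-1})$, where
$g_i=mi+c-x_i$. It determines the path, and a vector $g\in\mcG^n$ arises in
this way iff $g_{i+1}\leq g_i+m$ for $0\leq i<n-1$. We extend every
$g\in\mcG^n$ to a sequence indexed by $\Z$ using the rule
\begin{equation}\label{eq:ext}
 g_{i+n}=g_i-c\qquad(i\in\Z).
\end{equation}
A \emph{$k$-block} of $g$ is a set of $k+1$ consecutive integers $i$, all
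having $g_i>0$. For an area vector we have $g_{n+i}=mi-x_i$ when $0\leq i<n$,
so Conditions~(P0), (P1), and~(P2) read:
\begin{itemize}
\item[(A0)] $g_n\leq 0$;
\item[(A1)] a $k$-block ends at $n-1$;
\item[(A2)] no $k$-block is contained in $\{n,\ldots,2n-1\}$.
\end{itemize}
We call an area vector \emph{$k$-skeletal} when its path is.

Let $X$ be the set of $g\in\mcG^n$ such that $g_{i+1}\leq g_i+m$ for
\emph{all} $i\in\Z$. Every member of $X$ is an area vector. Conversely, an
area vector satisfying~(A0) and~(A1) lies in $X$. Indeed, the differences
$g_{i+1}-g_i$ have period $n$, and the one inequality left to check follows
from
\begin{equation}\label{eq:seam}
 g_n\leq 0<g_{n-1}\leq g_{n-1}+m.
\end{equation}
For $s\in\Z$, put $C^s(g)=(g_s,\ldots,g_{s+n-1})$. The extension of this
vector is the shifted sequence $i\mapsto g_{s+i}$, so the maps $C^s$ define
an action of $\Z$ on $X$.

\subsection{The Last Block}
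\label{subsec:block}

Since $c>0$, the term $g_i$ is positive for all sufficiently small $i$ and
negative for all sufficiently large $i$. So $g$ has a last $k$-block. Let
$e_k(g)$ be the index at which that block ends.

\begin{lemma}\label{lem:block}
A vector $g$ satisfies \textup{(A0)}, \textup{(A1)}, and \textup{(A2)} if and
only if $e_k(g)=n-1$.
\end{lemma}
\begin{proof}
If $e_k(g)=n-1$, then~(A1) and~(A2) are immediate. Also~(A0) holds, since
otherwise a $k$-block would end at $n$.

Now assume the three conditions. By~(A1), $e_k(g)\geq n-1$. Suppose
$e_k(g)\geq n$, and move the last $k$-block left by a multiple of $n$ so that
it ends in $\{n,\ldots,2n-1\}$. It is still a $k$-block,
by~\eqref{eq:ext}. It does not contain $n$, by~(A0). So it lies inside
$\{n,\ldots,2n-1\}$, contradicting~(A2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $g\in X$. Since $e_k(C^s(g))=e_k(g)-s$, Lemma~\ref{lem:block} shows that
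\begin{equation}\label{eq:shift}
 C^s(g)\text{ is $k$-skeletal}\quad\Longleftrightarrow\quad s=e_k(g)-n+1.
\end{equation}
So each orbit in $X$ has exactly one $k$-skeletal member. Every $k$-skeletal
area vector lies in $X$, and hence taking orbits is a bijection from $\skp_k$
to $X/\Z$. The target does not depend on $k$.
\end{proof}

Explicitly, the bijection $\skp_k\to\skp_{k'}$ replaces $g$ by the $n$
consecutive terms of its extension that end at $e_{k'}(g)$.

\begin{example}\label{ex:main}
Take $\mcG=\Z$, $n=7$, $c=2$, $m=1$, and the path $(0,0,0,0,3,6,6)$. The
terms $g_0,\ldots,g_{20}$ are
\[ 2,3,4,5,3,1,\underline{2}\ \mid\ 0,1,2,3,\underline{1},-1,0\ \mid\
 -2,-1,0,\underline{1},-1,-3,-2. \]
All earlier terms are positive and all later terms are negative. The
underlined terms mark the values of $e_k(g)$, giving this table.
\[
\begin{array}{cccc}
 k & e_k(g) & \text{$k$-skeletal area vector} & \text{$k$-skeletal path}\\
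 \hline
 4,5,6 & 6 & (2,3,4,5,3,1,2) & (0,0,0,0,3,6,6)\\
 1,2,3 & 11 & (1,2,0,1,2,3,1) & (1,1,4,4,4,4,7)\\
 0 & 17 & (1,-1,0,-2,-1,0,1) & (1,4,4,7,7,7,7)
\end{array}
\]
\end{example}

\begin{remark}\label{rem:same}
Let $\area(g)=g_0+\cdots+g_{n-1}$, so that $\area(C^s(g))=\area(g)-sc$. The
last $k+1$ entries of $C^s(g)$ are positive iff a $k$-block of $g$ ends at
$s+n-1$. By~\eqref{eq:shift}, the $k$-skeletal member of an orbit therefore
has the least area among the members whose last $k+1$ entries are positive.
The set $S$ of~\cite{skel} consists of the area vectors with
$g_n\leq 0<g_{n-1}$. It lies in $X$ and contains all $k$-skeletal area
vectors, and its equivalence classes are its intersections with orbits. So we
have also proved the refined statement~\cite[Thm.~12]{skel}, and our
bijections coincide with those of~\cite{skel}. In particular, they preserve
every $C$-invariant statistic, which is the fact behind the $t$-analogues
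in~\cite[Sec.~5]{skel}.
\end{remark}

\begin{remark}\label{rem:min}
The moving minimum $h_j=\min(g_{j-k},\ldots,g_j)$ also satisfies
$h_{j+n}=h_j-c$, and $e_k(g)$ is the last index at which it is positive.
This gives the closed formula
\[ e_k(g)=\max_{0\leq j<n}\bigl(j+n\lceil h_j/c\rceil-n\bigr). \]
\end{remark}

\subsection{Enumeration}

\begin{corollary}[{\cite[Cor.~5]{skel}}]\label{cor:count}
If $\mcG=\Z$, then $|\skp_k|=\frac{c}{N+n}\binom{N+n}{n}$ for every $k$.
\end{corollary}
\begin{proof}
We count the $g\in X$ with $1\leq\area(g)\leq nc$ in two ways. Since $C$
lowers area by $c$, each orbit contains $n$ of them. Call two vectors
\emph{translates} if they differ by an integer multiple of $(1,\ldots,1)$.
Adding $(1,\ldots,1)$ preserves $X$ and raises area by $n$, so each class of
translates contains $c$ of the vectors being counted. Normalizing $x_0$ to
be $0$ identifies these classes with the integer lists
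$0=x_0\leq x_1\leq\cdots\leq x_{n-1}\leq N$. Thus
$n\,|\skp_k|=c\binom{N+n-1}{n-1}$, which is the stated formula.
\end{proof}

\section{Skeletal Functions}
\label{sec:fns}

\subsection{Definitions and Main Result}

Let $[n]=\{1,\ldots,n\}$. Given $f:[n]\to\mcG$, list the inputs as
$w_0,\ldots,w_{n-1}$ in order of increasing value of $f$, putting the smaller
input first in case of a tie. The \emph{path of $f$} is given by $x_i=f(w_i)$.
Let $g$ be its area vector. Then $f\mapsto(g,w)$ is a bijection onto the
pairs consisting of an area vector $g$ and an ordering $w$ of $[n]$ such that
\begin{equation}\label{eq:label}
 w_i<w_{i+1}\quad\text{whenever}\quad g_{i+1}=g_i+m,
\end{equation}
for $0\leq i<n-1$. Write $\skf_k$ for the set of functions whose path is
$k$-skeletal. For real $z$, let $z\bmod N$ be the element of $[0,N)$ that
differs from $z$ by an integer multiple of $N$. The next theorem
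is~\cite[Thm.~25]{skel}, with an explicit formula added.

\begin{theorem}\label{thm:fns}
\textup{(a)} There is a canonical bijection $\skf_k\to\skf_{k'}$. It sends a
function $f$ with area vector $g$ to the function
\[ f'(a)=(f(a)-ms)\bmod N,\qquad\text{where }s=e_{k'}(g)-n+1. \]
\textup{(b)} If $\mcG=\Z$, then $|\skf_k|=cN^{n-1}$ for every $k$.
\end{theorem}

Since $s$ depends only on the path of $f$, the bijection commutes with
permutations of the inputs. Since $f$ takes values in $[0,N)$, the functions
$f$ and $f'$ have the same fibers, and so their paths have the same multiset
of vertical run lengths.

\subsection{Proof of Theorem~\ref{thm:fns}}
\label{subsec:fn-proof}

Extend $w$ by $w_{i+n}=w_i$. Let $\widetilde X$ be the set of pairs $(g,w)$
with $g\in X$ that satisfy~\eqref{eq:label} for all $i\in\Z$, and let $C^s$
act on $\widetilde X$ by shifting both sequences. The pair of any
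$f\in\skf_k$ lies in $\widetilde X$, because the strict inequality
in~\eqref{eq:seam} makes~\eqref{eq:label} vacuous at $i=n-1$.
By~\eqref{eq:shift}, each orbit in $\widetilde X$ contains exactly one
$k$-skeletal pair. So every $\skf_k$ is in bijection with $\widetilde X/\Z$.

To obtain the formula, set $x_i=mi+c-g_i$ for all $i\in\Z$. Then
$x_{i+n}=x_i+N$, so $x_i\equiv f(w_i)\pmod N$ for all $i$. The function $f'$
encoded by $C^s(g,w)$ satisfies
\[ f'(w_{s+i})=mi+c-g_{s+i}=x_{s+i}-ms\qquad(0\leq i<n). \]
Its values lie in $[0,N)$ by~(P0) and~(P1). This proves~(a).

For~(b), count the pairs in $\widetilde X$ with $w_0=1$ and
$1\leq\area(g)\leq nc$. In each orbit, the area condition selects $n$
consecutive shifts, and exactly one of these has $w_0=1$. So the count is
$|\skf_k|$. As in Corollary~\ref{cor:count}, it is also $c$ times the number
of pairs in $\widetilde X$ with $w_0=1$ and $x_0=0$. Since $w_{n-1}<w_n=1$ is
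impossible, the conditions at $i=n-1$ now amount to $x_{n-1}<N$. These pairs
therefore encode exactly the functions $f:[n]\to\{0,\ldots,N-1\}$ with
$f(1)=0$, of which there are $N^{n-1}$. \qed

\begin{example}
The function with values $(0,6,0,3,0,6,0)$ has the path of
Example~\ref{ex:main}, where $N=9$. Subtracting $5$ modulo $9$ gives its image
$(4,1,4,7,4,1,4)$ in $\skf_2$. Subtracting $11$ gives its image
$(7,4,7,1,7,4,7)$ in $\skf_0$.
\end{example}

\section{Skeletal Chip Configurations}
\label{sec:chip}

We now regard a function $D:[n]\to\mcG$ as a chip configuration on the
weighted complete graph of~\cite[Sec.~4]{skel}. A nonempty set
$U\subseteq[n]$ \emph{can fire} if $D(v)\geq N-m|U|$ for all $v\in U$. Call $D$
\emph{$k$-stable} if $D\geq 0$ and no nonempty set of size at most $k+1$ can
fire. \emph{Borrowing} at $T\subseteq[n]$ produces
$\beta_T(D)=D+N\mathbf{1}_T-m|T|$, where $\mathbf{1}_T$ is the indicator
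function of $T$. A \emph{$k$-skeletal configuration} is a $k$-stable $D$
such that $\beta_T(D)$ is not $k$-stable for any nonempty $T$.

\begin{theorem}[{\cite[Thm.~32]{skel}}]
The $k$-skeletal configurations are the members of $\skf_k$.
\end{theorem}
\begin{proof}
Let $g$, $w$, and $x$ be the sequences attached to $D$ as in
Section~\ref{subsec:fn-proof}. Some set of size $r$ can fire iff
$x_{n-r}\geq N-mr$, that is, iff $g_{n-r}\leq 0$. So $D$ is $k$-stable iff $g$
satisfies~(A0) and~(A1). We may assume this holds. Then $g\in X$ and
$e_k(g)\geq n-1$. By Lemma~\ref{lem:block}, it suffices to show that
$\beta_T(D)$ is $k$-stable for some nonempty $T$ iff $e_k(g)\geq n$.

For $1\leq p\leq n$, let $T_p=\{w_0,\ldots,w_{p-1}\}$. The configuration
$\beta_{T_p}(D)$ has the value $x_j-mp$ at $w_j$ for $p\leq j<p+n$. These
values weakly increase with $j$, so its area vector is $C^p(g)$.

Suppose $\beta_T(D)$ is $k$-stable and $|T|=p\geq 1$. Its values lie in
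$[0,N)$, which forces $D(v)<D(z)$ whenever $v\in T$ and $z\notin T$. Hence
$T=T_p$, and~(A1) for $C^p(g)$ gives $e_k(g)\geq n-1+p\geq n$.

Conversely, suppose $e_k(g)\geq n$. By~\eqref{eq:ext}, some $k$-block ends in
$\{n,\ldots,2n-1\}$. Let $n-1+p$ be the largest such endpoint. Then
$g_{n+p}\leq 0$, by maximality if $p<n$ and because $g_{2n}=g_n-c$ if $p=n$.
So $C^p(g)$ satisfies~(A0) and~(A1), and $\beta_{T_p}(D)$ is $k$-stable.
\end{proof}

\end{document}
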